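# Compressible Navier–Stokes flows with vacuum in exterior domains: global solutions under critical smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Li and Lü proved that the barotropic Navier–Stokes equations with slip boundary conditions in a three-dimensional exterior domain have a global classical solution if the initial energy is small in terms of $\|\nabla u_0\|_{L^2}$. We replace this hypothesis by a smallness condition of Fujita–Kato type. For fixed physical parameters, the energy and $\|\nabla u_0\|_{L^2}$ may both be arbitrarily large. The density may have large oscillations and vacuum, and its far-field value may be positive or zero. We also show that the high-frequency summability exponent in our condition is optimal for the density bound.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be the connected exterior of a smooth, bounded, simply connected domain. Then $\partial\Omega$ is connected and $\Omega$ is simply connected. We also allow $\Omega=\mathbb R^3$, with all boundary terms omitted. Consider

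$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\nabla\operatorname{div}u+\nabla P(\rho)=0,\\
u\cdot n=0,\quad \operatorname{curl}u\times n=0\quad\text{on }\partial\Omega,\\
(\rho,u)\to(\rho_\infty,0)\ \text{ as }|x|\to\infty,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}\tag{1.1}
$$

Here $P=a\rho^\gamma$, $a>0$, $\gamma>1$, $\mu>0$, $2\mu+3\lambda\ge0$ and $\rho_\infty\ge0$. The initial energy is

$$
E_0=\int\Big(\tfrac12\rho_0|u_0|^2+G(\rho_0)\Big),\qquad G(\rho)=\rho\int_{\rho_\infty}^\rho\frac{P(s)-P(\rho_\infty)}{s^2}\,ds .
$$

Write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm, and set

$$
\dot H^1=\{f\in L^6:\nabla f\in L^2\},\qquad V=\{v\in(\dot H^1)^3: v\cdot n=0\text{ on }\partial\Omega\}.
$$

We call the data *admissible* if they satisfy the qualitative hypotheses of [CLL]:

- $\rho_0\ge0$, and $\rho_0-\rho_\infty$ and $P(\rho_0)-P(\rho_\infty)$ lie in $H^2\cap W^{2,q}$ for some $q\in(3,6)$;
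- $u_0\in V$, $\nabla u_0\in H^1$, and $\operatorname{curl}u_0\times n=0$ on $\partial\Omega$;
- $-\mu\Delta u_0-(\mu+\lambda)\nabla\operatorname{div}u_0+\nabla P(\rho_0)\in\sqrt{\rho_0}\,L^2$;
- $E_0<\infty$, and $\rho_0\in L^{3/2}$ if $\rho_\infty=0$.

None of these norms enters our smallness threshold.

### Previous results

Cai, Li and Lü [CLL, Theorem 1.1] proved global existence if $\rho_0\le\bar\rho$, $\|\nabla u_0\|_2\le M$ and $E_0\le\varepsilon(M,\bar\rho)$. For $\rho_\infty=0$, Xie, Xu and Zhang [XXZ] assume instead that

$$\tfrac12\|\sqrt{\rho_0}u_0\|_2^2+(\gamma-1)E_0\le\varepsilon(M,E_0,\bar\rho).$$

This allows large potential energy when $\gamma$ is close to $1$. These are the best results for (1.1) with vacuum in exterior domains that I know of. Both papers also treat boundary friction, which we do not.

In $\mathbb R^3$ there are three relevant lines of work.

- Huang, Li and Xin [HLX] allow vacuum. They require the energy to be small in terms of $\|u_0\|_{\dot H^s}$, with $s>1/2$.
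- Danchin [Da] allows large energy. He requires smallness of $u_0$ in $\dot B^{1/2}_{2,1}$ and of $\rho_0-\rho_\infty$ in $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$. The density is then uniformly close to a positive constant, as it is in the $L^p$ extensions of this theory (see [GSY]).
- For $\rho_\infty=0$, Wen [W] and Xu and Zhong [XZ1] require smallness of the scale-invariant quantity
$$
\bar\rho^{\,3}E_0\big(\|\nabla u_0\|_2^2+\|P(\rho_0)\|_2^2\big)\big(1+\bar\rho^{\,3+\gamma}E_0^2\big).\tag{1.2}
$$
For $\rho_\infty>0$, Xu and Zhong [XZ2] require smallness of $\rho_\infty^{(3-\gamma)/2}(\|\nabla u_0\|_2^2+P(\rho_\infty)E_0)$. Related results for the half-space and for bounded domains are in [XZ3, XZ4].

### New results

For $\tau>0$ define

$$
K(\tau)^2=\min_{v\in V}\Big(\|\sqrt{\rho_0}(u_0-v)\|_2^2+\tau\|\nabla v\|_2^2\Big),\qquad k(\tau)=\tau^{-1/4}K(\tau).
$$

We measure the density by

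$$
\mathcal P=\begin{cases}
\|P(\rho_0)\|_{L^{3/2,\infty}}^{3/4}=\sup_{s>0}s^{3/4}|\{P(\rho_0)>s\}|^{1/2},&\rho_\infty=0,\\[1mm]
\sup_{\tau\ge1}\tau^{-1/4}\inf_{b\in H^1}\big(\|\rho_0-\rho_\infty-b\|_2^2+\tau\|\nabla b\|_2^2\big)^{1/2},&\rho_\infty>0.
\end{cases}
$$

Finally, set

$$
\mathcal N_\infty=\mathcal P+\sup_{\tau>0}k(\tau),\qquad \mathcal N=\mathcal N_\infty+\int_0^1k(\tau)\frac{d\tau}{\tau}.
$$

The velocity is thus measured in a density-weighted $\dot B^{1/2}_{2,1}$ norm at high frequencies and a $\dot B^{1/2}_{2,\infty}$ norm at low frequencies. For $\rho_\infty>0$, the density is measured in $L^2+\dot B^{1/2}_{2,\infty}$.

**Theorem 1.1.** *Let $\bar\rho>\rho_\infty\ge0$. There are $\varepsilon_0,C>0$, depending only on $\Omega,\mu,\lambda,a,\gamma,\rho_\infty,\bar\rho$, with the following property. Suppose that admissible data satisfy*

$$\rho_0\le\bar\rho,\qquad \mathcal N\le\varepsilon\le\varepsilon_0 .$$

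1. *Problem (1.1) has a unique global classical solution in the class (2.1) below. It satisfies $\rho\le\bar\rho e^{C\varepsilon}<2\bar\rho$ and $\sqrt\rho u_t\in L^\infty(0,\infty;L^2)$.*

2. *For $t\ge1$,*
$$
\|\nabla u\|_2+\|\sqrt\rho(u_t+u\cdot\nabla u)\|_2+\|P(\rho)-P(\rho_\infty)\|_4^2\le C\varepsilon t^{-1/8}.
$$
*Moreover, $\|\rho-\rho_\infty\|_r+\|\rho^{1/8}u\|_4\to0$ as $t\to\infty$. Here $2<r<\infty$ if $\rho_\infty>0$, and $\gamma<r<\infty$ if $\rho_\infty=0$.*

3. *If $\rho_\infty>0$ and $\rho_0$ vanishes somewhere, then for each $r>3$ there is $c_r>0$ such that $\|\nabla\rho(t)\|_r\ge e^{c_rt}$ for all large $t$.*

*If $\rho_\infty=0$, the constants are uniform for $\gamma$ in any bounded interval $(1,\gamma_0]$.*

The $L^1(d\tau/\tau)$ norm in $\mathcal N$ cannot be replaced by an $L^s$ norm with $s>1$. The case $s=2$ corresponds to $\dot H^{1/2}$.

**Theorem 1.2.** *Let $\hat\rho>\rho_\infty>0$, $s>1$ and $\delta>0$. There are data $\rho_0\equiv\rho_\infty$, $u_0\in C_c^\infty(\Omega)$ with*

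$$E_0+\mathcal N_\infty+\|k\|_{L^s((0,\infty),\,d\tau/\tau)}\le\delta$$

*whose classical solution satisfies $\|\rho(t)\|_\infty>\hat\rho$ at some time $t\le1$ of its existence interval.*

Xu and Zhong [XZ1] ask for a simpler scale-invariant quantity than (1.2). Theorem 1.1 provides one.

**Corollary 1.3.** *Let $\Omega=\mathbb R^3$ and $\rho_\infty=0$. Admissible data give a global classical solution if*

$$
\|\rho_0\|_\infty^3\Big(\|\sqrt{\rho_0}u_0\|_2^2\|\nabla u_0\|_2^2+\|P(\rho_0)\|_{L^{3/2,\infty}}^3\Big)\le\varepsilon(\mu,\lambda,\gamma).
$$

Since $\|P\|_{3/2}^3\le\|P\|_1\|P\|_2^2$, this quantity is at most a constant multiple of (1.2).

### Comparison

Choosing $v=0$ or $v=u_0$ gives $K(\tau)\le\min(\|\sqrt{\rho_0}u_0\|_2,\sqrt\tau\|\nabla u_0\|_2)$. Hence

$$
\mathcal N\le9\|\sqrt{\rho_0}u_0\|_2^{1/2}\|\nabla u_0\|_2^{1/2}+\mathcal P,\qquad \mathcal P^2\le CE_0.\tag{1.3}
$$

If $\rho_\infty=0$, we also have $\mathcal P^2\le P(\bar\rho)^{1/2}(\gamma-1)E_0$. So Theorem 1.1 contains [CLL, Theorem 1.1] and the frictionless case of [XXZ]. As in [CLL, Proposition 3.2], the threshold may depend on $\rho_\infty$. Part 3 adds an exponential rate to [CLL, Theorem 1.2].

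In $\mathbb R^3$, the smallness conditions of [HLX, Da, XZ2] also imply ours. For [HLX], use $K(\tau)\le C\tau^{s/2}\|u_0\|_{\dot H^s}$. This comparison concerns smallness only, since [Da, W, XZ1, XZ2] allow less regular data.

The improvement is strict. For $\rho_\infty>0$, take an admissible density equal to $\rho_\infty$ outside a small ball, with vacuum and oscillations of order one inside it. For $0\ne\phi\in C_c^\infty$, put

$$u_0=\delta\ell\,\phi(\ell(x-x_1))+\delta\ell^{-1}\phi((x-x_2)/\ell),$$

with disjoint supports in $\{\rho_0=\rho_\infty\}$. Then $\mathcal N\le\mathcal P+C\delta$, while both $E_0$ and $\|\nabla u_0\|_2^2$ grow like $\delta^2\ell$ as $\ell\to\infty$. For $\rho_\infty=0$, smooth truncations of $P(\rho_0)=\delta(1+|x|^2)^{-1}$ have small $\mathcal P$ and arbitrarily large energy.

### Method and credit

We first use relative energies to show that the dissipation is small on every unit time interval, although the total dissipation may be large. We then prove a regularity estimate on each time scale and sum over scales.

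Splitting the data follows the idea of Calderón [Ca]. Summing over scales in the presence of a rough density is inspired by Zhang's work [Z] on incompressible flow. We also use the effective flux and time weights of Hoff [Ho], the relative energy of [FJN], the pressure damping of [LX], a low-frequency functional as in [Da], and a boundary correction of the acceleration as in [CL, CLL].

## 2. Preliminaries

Put

$$
\nu=2\mu+\lambda,\quad p=P(\rho)-P(\rho_\infty),\quad F=\nu\operatorname{div}u-p,\quad\omega=\operatorname{curl}u,\quad y=\|\nabla u\|_2^2 .
$$

Write $\dot f=D_tf=f_t+u\cdot\nabla f$, and

$$\mathfrak a(v,w)=\int(\nu\operatorname{div}v\operatorname{div}w+\mu\operatorname{curl}v\cdot\operatorname{curl}w).$$

### Local theory

We use two facts from [CLL]. For $\mathbb R^3$, see also [Hu, LX].

First, admissible data give a unique solution on a maximal interval $[0,T_*)$ [CLL, Lemma 2.1]. For $0<t_0<T<T_*$ it satisfies

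$$
\begin{gathered}
\rho-\rho_\infty,\ p\in C([0,T];H^2\cap W^{2,q}),\qquad u\in C([0,T];V),\\
\nabla u\in C([0,T];H^1)\cap L^2(0,T;H^2)\cap L^\infty(t_0,T;H^2\cap W^{2,q}),\\
u_t\in H^1(t_0,T;V),\quad\nabla u_t\in L^\infty(t_0,T;H^1),\quad\sqrt\rho u_t\in L^\infty(0,T;L^2).
\end{gathered}\tag{2.1}
$$

Second, if $T_*<\infty$, then

$$
\sup_{t<T_*}\big(\|\rho\|_\infty+\|\nabla u\|_2+\|\sqrt\rho\dot u\|_2\big)+\int_0^{T_*}\|\nabla\dot u\|_2^2\,dt=\infty.\tag{2.2}
$$

This is the continuation argument of [CLL, Lemmas 4.1–4.5 and Section 5]. Small energy is a standing assumption there, but it is used only to obtain the density bound and their estimates (4.1) and (4.3), that is, finiteness of the quantity in (2.2). From this and finite energy, their Lemma 4.1 bounds $\nabla\rho$ in $L^\infty_t(L^2\cap L^6)$ and $\nabla u$ in $L^1_tL^\infty$. Their Lemmas 4.2–4.5 bound the remaining norms by Gronwall's inequality, without smallness, and their Section 5 restarts the solution.

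### Standard inequalities

For $f\in\dot H^1$ we have the Sobolev, trace and Gagliardo–Nirenberg inequalities ([Ga, Chapter II], [CLL, Section 2])

$$
\|f\|_6+\|f\|_{L^4(\partial\Omega)}\lesssim\|\nabla f\|_2,\quad\|f\|_{12}\lesssim\|\nabla f\|_{12/5},\quad\|f\|_\infty^2\lesssim\|\nabla f\|_2\|\nabla f\|_6.\tag{2.3}
$$

For $v\in V$, the following hold whenever their left sides are finite ([vW], [CLL, Lemma 2.7]):

$$
\begin{aligned}
\|\nabla v\|_r&\lesssim\|\operatorname{div}v\|_r+\|\operatorname{curl}v\|_r\qquad(r=2,\ 12/5),\\
\|\nabla v\|_6&\lesssim\|\operatorname{div}v\|_6+\|\operatorname{curl}v\|_6+\|\nabla v\|_2.
\end{aligned}\tag{2.4}
$$

In particular, $\mathfrak a(v,v)\simeq\|\nabla v\|_2^2$.

If $\rho_\infty=0$, then $\rho(t)\in L^{3/2}$, so $\sqrt\rho\phi\in L^2$ for all $\phi\in\dot H^1$. If $\rho_\infty>0$, Hölder's inequality gives

$$
\|\phi\|_2\lesssim\|\sqrt\rho\phi\|_2+|\{\rho<\rho_\infty/2\}|^{1/3}\|\nabla\phi\|_2,\tag{2.5}
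$$

and in particular $u(t)\in L^2$. In both cases, (2.1) and the time-differentiated momentum equation give $\sqrt\rho u_{tt}\in L^2(t_0,T;L^2)$. This regularity justifies the computations below, with standard cutoffs at infinity. For $\phi\in V$ with $\sqrt\rho\phi\in L^2$,

$$
\int\rho\dot u\cdot\phi+\mathfrak a(u,\phi)=\int p\operatorname{div}\phi.\tag{2.6}
$$

**Lemma 2.1.** *We have*

$$
\|\nabla F\|_2+\|\nabla\omega\|_2\lesssim\|\rho\dot u\|_2,\qquad\|\nabla F\|_6\lesssim\|\rho\dot u\|_6,
$$
$$
\|\nabla u\|_6\lesssim\|\rho\dot u\|_2+\|p\|_6+\|\nabla u\|_2.
$$

*Proof.* Since $\omega\times n=0$, the identity $\rho\dot u=\nabla F-\mu\operatorname{curl}\omega$ is the Helmholtz decomposition of $\rho\dot u$. This decomposition is bounded in $L^2$ and $L^6$ [CLL, Lemma 2.4]. By (2.3) and (2.4), it remains to prove $\|\nabla\omega\|_2\lesssim\|\operatorname{curl}\omega\|_2$.

The field $\omega$ is divergence free and has zero flux through $\partial\Omega$. Integration by parts (Gaffney's identity) gives

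$$\|\nabla\omega\|_2^2\le\|\operatorname{curl}\omega\|_2^2+C\|\omega\|_{L^2(\partial\Omega)}^2.$$

If the desired inequality failed, compactness of the trace would produce $0\ne h\in\dot H^1$ with zero divergence, curl, tangential trace and flux. Then $h=\nabla\varphi$, where $\varphi$ is harmonic and constant on $\partial\Omega$. Since $h\in L^6$, after subtracting a constant we have $\varphi=O(|x|^{-1})$ and $h=O(|x|^{-2})$. Green's formula and the zero flux give $\int|h|^2=0$, a contradiction. ∎

### Standing assumption

Until the end of Section 5, fix $\hat\rho>\rho_\infty$ and $T<T_*$, and assume

$$
\rho\le\hat\rho\ \text{ on }\Omega\times[0,T],\qquad\mathcal N_\infty\le\varepsilon\le\varepsilon_1.\tag{H}
$$

The small number $\varepsilon_1\le1$ and all constants depend only on $\Omega,\mu,\lambda,a,\gamma,\rho_\infty,\hat\rho$. They do not depend on $T$.

Let $U_\tau\in V$ be the minimizer defining $K(\tau)$. It is independent of time, and

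$$\|\nabla U_\tau\|_2\le\tau^{-1/2}K(\tau)\le\varepsilon\tau^{-1/4}.\tag{2.7}$$

**Lemma 2.2.** *For $\tau>0$ and $w=u-U_\tau$,*

$$
\frac12\frac d{dt}\|\sqrt\rho w\|_2^2+cy\le\int p\operatorname{div}w+\frac C\tau\big(K(\tau)^2+\|\sqrt\rho w\|_2^2\big).
$$

*Proof.* By (2.6),

$$
\frac12\frac d{dt}\|\sqrt\rho w\|_2^2+\mathfrak a(u,w)=\int p\operatorname{div}w-\int\rho(u\cdot\nabla U_\tau)\cdot w.
$$

We have $\mathfrak a(u,w)\ge cy-C\|\nabla U_\tau\|_2^2$. With $S=y+\|\nabla U_\tau\|_2^2$, the last integral is bounded by

$$
\|u\|_6\|\nabla U_\tau\|_2\|\rho w\|_3\le CS^{3/4}\|\nabla U_\tau\|_2\|\sqrt\rho w\|_2^{1/2}\le\delta S+C_\delta\|\nabla U_\tau\|_2^4\|\sqrt\rho w\|_2^2.
$$

Take $\delta$ small and use (2.7). ∎

The next proposition replaces the small-energy hypothesis. It is proved in Sections 3 and 4.

**Proposition 2.3.** *Assume (H), and let $\beta(t)=\varepsilon(1+t)^{-1/8}$. For $t\le T$ and $\phi\in V$ with $\sqrt\rho\phi\in L^2$,*

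$$
\|p\|_4^2\lesssim\beta,\qquad\Big|\int p\operatorname{div}\phi\Big|\lesssim\beta\big(\|\nabla\phi\|_2+\|\sqrt\rho\phi\|_2\big).\tag{2.8}
$$

*For $1\le t\le T$,*

$$\int_{t-1}^ty\lesssim\beta(t)^2.\tag{2.9}$$

## 3. Proof of Proposition 2.3 for $\rho_\infty=0$

Here $p=P$. Put

$$
Y=\nu^{-1}\|F\|_2^2+\mu\|\omega\|_2^2+\|P\|_2^2\simeq y+\|P\|_2^2,\qquad Z=\|\sqrt\rho\dot u\|_2^2+\|P\|_3^3.
$$

**Step 1: a scale-invariant inequality.** Use (2.6) with $\phi=u_t$, the equation $P_t+\operatorname{div}(Pu)+(\gamma-1)P\operatorname{div}u=0$, and $\nu\operatorname{div}u=F+P$. This gives

$$
\begin{aligned}
Y'+2\|\sqrt\rho\dot u\|_2^2+\frac{2\gamma-1}\nu\|P\|_3^3
={}&2\int\rho\dot u\cdot(u\cdot\nabla u)-\frac2\nu\int Pu\cdot\nabla F\\
&+\frac{2(\gamma-1)}{\nu^2}\int FP(F+P)-\frac{2\gamma-1}\nu\int P^2F.
\end{aligned}
$$

Lemma 2.1 and interpolation give $\|F\|_3+\|\omega\|_3\lesssim(YZ)^{1/4}$. By (2.3), (2.4) and $\|f\|_{12/5}^2\le\|f\|_2\|f\|_3$,

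$$
\|u\cdot\nabla u\|_2\le\|u\|_{12}\|\nabla u\|_{12/5}\lesssim Y^{1/2}\big((YZ)^{1/4}+Z^{1/3}\big).
$$

Also $\|Pu\|_2\lesssim Z^{1/3}Y^{1/2}$. The first two integrals are therefore bounded by $C(YZ)^{3/4}+CY^{1/2}Z^{5/6}$. The last two are bounded by $\delta\|P\|_3^3+C_\delta\|F\|_3^3$. Young's inequality yields

$$Y'+cZ\le CY^3.\tag{3.1}$$

**Step 2: the energy at scale $\tau$.** Define

$$
g_\tau(s)=\min(s,\tau s^2),\qquad\Phi_\tau(s)=\frac1\gamma\int_0^1g_\tau(\theta s)\,\theta^{-1-1/\gamma}\,d\theta.
$$

Then $\gamma s\Phi_\tau'-\Phi_\tau=g_\tau$, so

$$\frac d{dt}\int\Phi_\tau(P)=-\int g_\tau(P)\operatorname{div}u.$$

Since $g_\tau(\theta s)\ge\theta^2g_\tau(s)$ for $\theta\le1$, and $g_\tau(s)\le\min(\tau s^2,\tau^{1/4}s^{5/4})$, we have

$$
\frac{g_\tau(s)}{2\gamma-1}\le\Phi_\tau(s)\le4\min(\tau s^2,\tau^{1/4}s^{5/4}).
$$

The bound $|\{P(\rho_0)>s\}|\le\varepsilon^2s^{-3/2}$ and the layer-cake formula give $\int\Phi_\tau(P(\rho_0))\lesssim\varepsilon^2\tau^{1/2}$.

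Let

$$
\alpha^2=\sup_{t\le T}t^{1/2}Y(t),\qquad E_\tau=\int\Big(\tfrac12\rho|u-U_\tau|^2+\Phi_\tau(P)\Big).
$$

By Lemma 2.2, the pressure terms in $E_\tau'$ are

$$\int(P-g_\tau(P))\operatorname{div}u-\int P\operatorname{div}U_\tau.$$

Using $(s-g_\tau(s))^2\le g_\tau(s)/\tau$ and (2.7), we obtain

$$
E_\tau'+cy\le C\tau^{-1}\big(K(\tau)^2+E_\tau\big)+C\alpha\varepsilon\,t^{-1/4}\tau^{-1/4}.
$$

Gronwall's inequality gives

$$
\int g_\tau(P(t))+\int_0^ty\lesssim(\varepsilon^2+\alpha\varepsilon)\tau^{1/2}\qquad\text{for }t\le\min(\tau,T).\tag{3.2}
$$

**Step 3: closing the estimate.** Splitting at $P=1/t$ and using (3.2) with $\tau=t$,

$$
\|P\|_2^2\le\frac1t\int g_t(P)+\Big(\int g_t(P)\Big)^{1/2}\|P\|_3^{3/2}\le\delta tZ+C_\delta(\varepsilon^2+\alpha\varepsilon)t^{-1/2}.
$$

For small $\delta$, (3.1) now implies

$$(tY)'\lesssim y+(\varepsilon^2+\alpha\varepsilon+\alpha^6)t^{-1/2}.$$

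Integrating and using (3.2) again gives $\alpha^2\le C\varepsilon^2+C\alpha^6$. The same holds with $T$ replaced by any earlier time. As a function of that time, $\alpha$ is continuous and starts at zero. Hence $\alpha\lesssim\varepsilon$ if $\varepsilon_1$ is small.

Thus $Y\lesssim\varepsilon^2t^{-1/2}$, which proves (2.9). Since $P$ is bounded, (3.2) with $\tau=1$ gives $\|P\|_2\lesssim\varepsilon$ for $t\le1$. Therefore $\|P\|_4^2\lesssim\|P\|_2\lesssim\varepsilon(1+t)^{-1/4}$, and (2.8) follows. ∎

## 4. Proof of Proposition 2.3 for $\rho_\infty>0$

Rescale density, velocity and time so that $\rho_\infty=P'(1)=1$. This leaves $\Omega$ unchanged, and affects the hypothesis and the conclusion only through constants.

### Spectral decomposition

On scalars, let $A$ be the Neumann operator $-\Delta$. On vector fields, let $A$ be the self-adjoint operator of the form $\|\operatorname{div}v\|_2^2+\|\operatorname{curl}v\|_2^2$ on $V\cap L^2$. This is $-\Delta$ with the slip conditions. In both cases $\|A^{1/2}\phi\|_2\simeq\|\nabla\phi\|_2$, and $A$ has no kernel.

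Let $\mathcal L$ be the operator of $\mathfrak a$, and let $\mathbb Q$ be the orthogonal projection onto gradients. By Neumann regularity, the Helmholtz decomposition preserves $V\cap L^2$. It is orthogonal for both vector forms. So $\mathbb Q$ commutes with $A$, and

$$\mathcal L=A\big(\nu\mathbb Q+\mu(1-\mathbb Q)\big).$$

Moreover, $A=\nabla^*\nabla$ on scalars and $A=\nabla\nabla^*$ on gradients. Hence the spectral projections of $A$ commute with $\mathbb Q$ and $\mathcal L$, with $\nabla$ on $H^1$, and with $\operatorname{div}$ on $V\cap L^2$.

Put

$$\Pi_j=\mathbf 1_{(4^{j-1},4^j]}(A),\qquad J=\sum_{j\le0}\Pi_j.$$

If $\phi=J\phi$, then

$$\|\phi\|_\infty+\|\nabla\phi\|_{H^3}\lesssim\|A^{1/2}\phi\|_2.\tag{4.1}$$

Indeed, elliptic regularity gives $\|\Delta\phi\|_{H^2}\lesssim\|A\phi\|_2+\|A^2\phi\|_2\lesssim\|A^{1/2}\phi\|_2$. A cutoff near the obstacle then gives $\|\nabla\phi\|_{H^3}\lesssim\|\Delta\phi\|_{H^2}+\|\nabla\phi\|_2$, because (2.3) controls the local $L^2$ norm of $\phi$. The $L^\infty$ bound follows from (2.3). By duality, $J$ is also bounded from $L^1+L^2$ to $L^2$.

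Define

$$
\sigma=\rho-1,\quad m=\rho u,\quad b=J\sigma,\quad v=Jm,\quad\eta=\sigma-b,\quad w=u-v,\quad r=1+b,
$$

$$X=\sum_{j\le0}2^{3j/4}\big(\|\Pi_j\sigma\|_2+\|\Pi_jm\|_2\big).$$

Interpolation between $L^2$ and $L^6$ gives $\|\Pi_j\phi\|_4\lesssim2^{3j/4}\|\Pi_j\phi\|_2$. Together with (4.1), this yields

$$\|(b,v)\|_{L^4\cap L^\infty}+\|\nabla(b,v)\|_{H^3}\lesssim X.\tag{4.2}$$

When $X$ is small, $|b|\le1/4$. Since $0\le\rho\le\hat\rho$, the relative energy then satisfies

$$
\mathcal E:=\int\Big(\tfrac12\rho|w|^2+G(\rho)-G(r)-G'(r)\eta\Big)\simeq\|\sqrt\rho w\|_2^2+\|\eta\|_2^2.
$$

Both $X$ and $\mathcal E$ are continuous in time.

### Step 1: the initial data

If $f=f_0+f_1$ with $f_1$ in the form domain of $A$, then

$$
\|\Pi_jf\|_2\lesssim\|f_0\|_2+2^{-j}\|\nabla f_1\|_2,\qquad\|(1-J)f\|_2\lesssim\|f_0\|_2+\|\nabla f_1\|_2.
$$

Taking $\tau=4^{-j}$ in the definition of $\mathcal P$ gives $\|\Pi_j\sigma(0)\|_2\lesssim\varepsilon2^{-j/2}$ for $j\le0$, and $\|\eta(0)\|_2\lesssim\varepsilon$. Since the density is bounded, it follows that $\|\sigma(0)\|_4\lesssim1$. Hence $|\{\rho_0<1/2\}|\lesssim1$.

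By (2.5) and (2.7), $\|U_1-U_\tau\|_2\lesssim\varepsilon\tau^{1/4}$ for $\tau\ge1$. Writing $U_1=(U_1-U_\tau)+U_\tau$, we obtain

$$
\|\Pi_jU_1\|_2\lesssim\varepsilon2^{-j/2},\qquad\|(1-J)U_1\|_{H^1}\lesssim\varepsilon,\qquad\|U_1\|_4\lesssim\varepsilon.
$$

Consequently $m(0)-U_1=\rho_0(u_0-U_1)+\sigma(0)U_1$ has $L^2$ norm $O(\varepsilon)$. Also

$$w(0)=(u_0-U_1)+(1-J)U_1+J(U_1-m(0)).$$

We conclude that

$$
\|\Pi_j(\sigma,m)(0)\|_2\lesssim\varepsilon2^{-j/2}\quad(j\le0),\qquad X(0)^2+\mathcal E(0)\lesssim\varepsilon^2.\tag{4.3}
$$

In the remaining steps we work on an initial time interval on which

$$X+\mathcal E^{1/2}\le\delta_0,\tag{4.4}$$

where $\delta_0$ is a small constant independent of $\varepsilon$.

### Step 2: low frequencies

We have $w=(1-J)u-J(\sigma u)$. Expanding $\sigma u=(b+\eta)(v+w)$ gives

$$\|\sigma u\|_{L^1+L^2}\lesssim(X+\|\eta\|_2)(X+\|w\|_2).$$

Since $\|(1-J)u\|_2\lesssim y^{1/2}$, smallness of $\delta_0$ yields

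$$\|w\|_{H^1}^2+\|u\|_4^2\lesssim y+X^2.\tag{4.5}$$

Applying $J$ to (1.1) gives

$$b_t+\operatorname{div}v=0,\qquad v_t+\mathcal Lv+\nabla b=f.$$

Here $f=Jf$ is determined by

$$
\int f\cdot\phi=\int\big(\rho u\otimes u:\nabla\phi+(p-\sigma)\operatorname{div}\phi+\sigma u\cdot\mathcal L\phi\big)\qquad\text{for }\phi=J\phi.
$$

Each of $\rho u\otimes u$, $p-\sigma$ and $\sigma u$ is pointwise at most $C(|v|^2+b^2)+C(|w|^2+\eta^2)$. By (4.2) and (4.5), its $L^1+L^2$ norm is $O(N)$, where

$$N=X^2+\mathcal E+y.$$

Thus (4.1) gives

$$\|\Pi_jf\|_2\lesssim2^jN,\qquad\|b_t\|_2\lesssim X,\qquad\|v_t\|_2\lesssim X+N.\tag{4.6}$$

For $j\le0$, write $(b_j,v_j,f_j)=\Pi_j(b,v,f)$ and set

$$L_j=\|b_j\|_2^2+\|v_j\|_2^2+2\delta\int v_j\cdot\nabla b_j.$$

Then

$$
\tfrac12L_j'=-\mathfrak a(v_j,v_j)-\delta\|\nabla b_j\|_2^2+\delta\|\operatorname{div}v_j\|_2^2-\delta\int\mathcal Lv_j\cdot\nabla b_j+\int f_j\cdot(v_j+\delta\nabla b_j).
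$$

For a small fixed $\delta$, we have $L_j\simeq\|(b_j,v_j)\|_2^2$ and $L_j'+c4^jL_j\lesssim2^jNL_j^{1/2}$. Integrate the resulting inequality for $L_j^{1/2}$, multiply by $2^{3j/4}$, and sum. Since $\sum_{j\le0}2^{j\theta}e^{-c4^jt}\lesssim_\theta(1+t)^{-\theta/2}$ for $\theta>0$, (4.3) gives

$$
X(t)\lesssim\varepsilon(1+t)^{-1/8}+\int_0^t(1+t-s)^{-7/8}N(s)\,ds.\tag{4.7}
$$

### Step 3: the remainder

Use (2.6) with $\phi=w$, the identity $\frac d{dt}\int G(\rho)=-\int p\operatorname{div}u$, and $r\nabla G'(r)=\nabla P(r)$. We obtain

$$
\begin{aligned}
\mathcal E'+\mathfrak a(u,w)={}&-\int\rho w\cdot(v_t+u\cdot\nabla v)-\int(P(\rho)-P(r))\operatorname{div}v\\
&-\int G''(r)b_t\eta-\int(\rho w+\eta v)\cdot\nabla G'(r).
\end{aligned}
$$

Insert $u=v+w$ in the first integral. By (4.2), (4.4) and (4.6),

$$\mathcal E'+cy\le CX^2+C\mathcal E^{1/2}(X+\mathcal E+y).\tag{4.8}$$

To obtain damping of $\eta$, put $\xi=\nabla A^{-1}\eta$ and $I=\int m\cdot\xi$. Since $J\eta=0$,

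$$
\xi\in V,\quad J\xi=0,\quad\operatorname{div}\xi=-\eta,\quad\|\xi\|_{H^1}\lesssim\|\eta\|_2,\quad\xi_t=\mathbb Q(m-v).
$$

Also $m-v=\rho w+\sigma v$, so $\|m-v\|_2\lesssim\|\sqrt\rho w\|_2+X$. As $I=\int(m-v)\cdot\xi$, we have $|I|\lesssim\mathcal E+X^2$. The momentum equation gives

$$
I'=-\int p\eta+\int\rho u\otimes u:\nabla\xi-\mathfrak a(u,\xi)+\|\mathbb Q(m-v)\|_2^2.
$$

Because $\int b\eta=0$,

$$
\int p\eta=\int(P(\rho)-P(r))\eta+\int(P(r)-P(1)-b)\eta\ge c\|\eta\|_2^2-CX^2\|\eta\|_2.
$$

Together with (4.4) and (4.5), this yields

$$I'+c\|\eta\|_2^2\le C(y+X^2).\tag{4.9}$$

Let $\mathcal H=\mathcal E+\delta I$ with $\delta$ small and fixed, so that $|\mathcal H-\mathcal E|\le\frac12\mathcal E+X^2$. By (4.5), $\mathcal E\lesssim\|\eta\|_2^2+y+X^2$. Combining (4.8) and (4.9), and then taking $\delta_0$ small, gives

$$\mathcal H'+c(\mathcal E+y)\le CX^2.$$

Therefore

$$
\mathcal E(t)+\int_{(t-1)_+}^ty\lesssim\varepsilon^2e^{-ct}+X(t)^2+\int_0^te^{-c(t-s)}X(s)^2\,ds.\tag{4.10}
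$$

### Step 4: closing the estimate

Let $\alpha(t)=\varepsilon+\sup_{s\le t}(1+s)^{1/8}X(s)$. By (4.10),

$$\int_{(t-1)_+}^tN\lesssim\alpha(t)^2(1+t)^{-1/4}.$$

Split the integral in (4.7) into unit intervals, and use

$$\int_0^t(1+t-s)^{-7/8}(1+s)^{-1/4}\,ds\lesssim(1+t)^{-1/8}.$$

This gives $\alpha\le C\varepsilon+C\alpha^2$. By (4.3) and continuity, $\alpha\lesssim\varepsilon$ if $\varepsilon_1$ is small. Hence

$$X(t)^2+\mathcal E(t)+\int_{(t-1)_+}^ty\lesssim\beta(t)^2.$$

For small $\varepsilon_1$ this strictly improves (4.4), so it holds on all of $[0,T]$. In particular, (2.9) holds.

Finally,

$$\|p\|_4^2+\|p-b\|_2\lesssim\|\eta\|_2+X^2\lesssim\beta,\qquad|\{\rho<1/2\}|\le16\|\eta\|_2^2\lesssim1.$$

Write $\int p\operatorname{div}\phi=\int(p-b)\operatorname{div}\phi-\int\nabla b\cdot\phi$ and apply (2.5). This proves (2.8). ∎

## 5. Regularity at each time scale

We return to general $\rho_\infty\ge0$. Put $\hat t=\min(1,t)$ and

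$$
R(t)=\begin{cases}K(t)^2+\varepsilon^2t,&t\le1,\\ \varepsilon^2t^{-1/4},&t>1.\end{cases}
$$

Note that $R(t)\le2\varepsilon^2\hat t^{1/2}$.

**Proposition 5.1.** *Under (H), for $0<t\le T$,*

$$
\hat t\,y(t)+\hat t^2\|\sqrt\rho\dot u(t)\|_2^2+\hat t\int_{t-\hat t/2}^t\|\sqrt\rho\dot u\|_2^2+\hat t^2\int_{t-\hat t/2}^t\|\nabla\dot u\|_2^2\lesssim R(t).\tag{5.1}
$$

*If (H) holds for every $T<T_*$, then $T_*=\infty$.*

*Proof.* **Step 1: dissipation.** We first show that

$$\int_{t-\hat t}^t(y+\beta^2)\lesssim R(t).\tag{5.2}$$

For $t>1$, this follows from (2.9). For $t\le1$, take $\tau=t$ in Lemma 2.2. By (2.7) and (2.8),

$$
\int p\operatorname{div}w\le\delta y+C_\delta\big(\varepsilon^2+\tau^{-1}K(\tau)^2+\|\sqrt\rho w\|_2^2\big).
$$

Gronwall's inequality on $[0,\tau]$ proves (5.2).

**Step 2: the acceleration.** Extend $n$ smoothly with bounded support, and set

$$\kappa=(u\cdot\nabla)n,\qquad B=(\kappa\cdot u)n,\qquad z=\dot u+B.$$

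The derivative $D_t$ is tangential to the lateral boundary. Applying it to $u\cdot n=0$ shows that $z\in V$. Write

$$Q=\|\sqrt\rho z\|_2^2,\qquad W=\|\nabla z\|_2^2,\qquad h=\|\nabla u\|_4^4.$$

Since $n$ has bounded support,

$$\|B\|_2\lesssim y,\qquad\|\nabla B\|_2^2\lesssim h+y^2,\qquad\|\sqrt\rho\dot u\|_2^2\lesssim Q+y^2.\tag{5.3}$$

Let $\mathbb T_{ij}=F\delta_{ij}+\mu(\partial_ju^i-\partial_iu^j)$. Then $\rho\dot u^i=\partial_j\mathbb T_{ij}$ in $\Omega$, and $\mathbb Tn=Fn$ on $\partial\Omega$. Applying $\partial_t+\operatorname{div}(u\,\cdot)$ gives

$$
\rho D_t\dot u^i=\partial_j\mathbb S_{ij},\qquad\mathbb S_{ij}=\dot{\mathbb T}_{ij}+\mathbb T_{ij}\operatorname{div}u-\mathbb T_{il}\partial_lu^j.
$$

Since $\dot p=-\gamma P\operatorname{div}u$ and $P$ is bounded,

$$
\mathbb S_{ij}=\nu\operatorname{div}\dot u\,\delta_{ij}+\mu(\partial_j\dot u^i-\partial_i\dot u^j)+O(|\nabla u|^2+|\nabla u|).
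$$

We compute the boundary term. On $\partial\Omega$, the vector $\zeta=\mathbb T^{\mathsf T}z$ is tangent, because $\zeta\cdot n=Fz\cdot n=0$. Applying $D_t$ to $\mathbb Tn=Fn$ gives

$$z\cdot\dot{\mathbb T}n=Fz\cdot\kappa-\zeta\cdot\kappa.$$

Differentiating $u\cdot n=0$ along $\zeta$, and using the symmetry of the second fundamental form, gives

$$-(\zeta\cdot\nabla u)\cdot n=(\zeta\cdot\nabla n)\cdot u=\zeta\cdot\kappa.$$

Hence $z\cdot\mathbb Sn=Fz\cdot\kappa$. Testing with $z$, we obtain

$$
\tfrac12Q'+\mathfrak a(z,z)\le\mathfrak a(B,z)+C(h+y)^{1/2}W^{1/2}+\int_{\partial\Omega}Fz\cdot\kappa+\int\rho\dot B\cdot z.
$$

The field $\dot B$ is supported in a fixed bounded set, and $|\dot B|\lesssim|u||\dot u|+|u|^3$. By (2.3) and Lemma 2.1, the last two integrals are bounded by

$$C\big(y^{1/2}\|\rho\dot u\|_2+y^{3/2}\big)W^{1/2}.$$

With (5.3), this gives

$$Q'+cW\lesssim h+y+y^3+yQ.\tag{5.4}$$

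**Step 3: three auxiliary inequalities.** Taking $\phi=z$ in (2.6), and using (2.8) and (5.3), gives

$$Q\lesssim(y+\beta^2)^{1/2}W^{1/2}+\beta^2+y^2.\tag{5.5}$$

Since $u\cdot n=0$, we have $y'=2\int\partial_ju^i\,\partial_j\dot u^i+O(\int|\nabla u|^3)$. Thus

$$y'\lesssim y^{1/2}(W+h+y^2)^{1/2}.\tag{5.6}$$

Finally, $h\le y^{1/2}\|\nabla u\|_6^3$ and $\|p\|_6^3\lesssim\|p\|_4^2\lesssim\beta$. Lemma 2.1 gives

$$h\lesssim y^{1/2}Q^{3/2}+y+y^{7/2}+\beta^2.\tag{5.7}$$

**Step 4: a continuity argument.** The functions $y$ and $Q$ are continuous for $t>0$ and bounded near $t=0$. So on some interval $(0,T']$,

$$\hat t^{1/2}y+\hat t^{3/2}Q\le1.\tag{5.8}$$

Fix $t_1\le T'$ and let $t_0=t_1-\hat t_1$. For $t\in[t_0,t_1]$ put $s=t-t_0$, so that $s\le\hat t$. From (5.7), (5.5) and (5.8),

$$
s^2(h+y+y^2+y^3+yQ)\lesssim sQ+y+\beta^2,
$$
$$
sy^2\le y,\qquad sQ\le\delta s^2W+C_\delta(y+\beta^2).
$$

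Inserting these bounds in (5.4) and (5.6), with $\delta$ small, gives

$$(s^2Q+sy)'+cs^2W\lesssim y+\beta^2.$$

Integrate and use (5.2), together with the preceding bounds:

$$
\hat t_1y(t_1)+\hat t_1^2Q(t_1)+\int_{t_0}^{t_1}\big(sQ+sy^2+s^2W+s^2h\big)\lesssim R(t_1).
$$

Thus the left side of (5.8) is $O(\varepsilon^2)$. For small $\varepsilon_1$, continuity extends (5.8) to $(0,T]$. Now (5.3) yields (5.1).

For the last assertion, (5.4), (5.7) and the boundedness of $y$ and $Q$ near zero show that $\|\nabla\dot u\|_2^2$ is integrable near $t=0$. Together with (5.1), this rules out (2.2). ∎

## 6. Proofs of Theorem 1.1 and Corollary 1.3

**Global existence.** Take $\hat\rho=2\bar\rho$ and $\varepsilon_0\le\varepsilon_1$. Suppose $\rho\le\hat\rho$ on $[0,T]$. By (2.3) and Lemma 2.1,

$$\|F\|_\infty^2\lesssim\|\sqrt\rho\dot u\|_2\|\nabla\dot u\|_2.$$

Hölder's inequality and (5.1) give

$$
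\int_{t-\hat t/2}^t\|F\|_\infty\lesssim\hat t^{-1/4}R(t)^{1/2}\lesssim\begin{cases}k(t)+\varepsilon t^{1/4},&t\le1,\\ \varepsilon,&t>1.\end{cases}
$$

For $\tau\in[t/2,t]$ we have $K(t)\le\sqrt2K(\tau)$, so $k(t)\lesssim\int_{t/2}^tk(\tau)\,d\tau/\tau$. Sum over dyadic intervals for $t\le1$, and over intervals of length $1/2$ afterwards. Since $\mathcal N\le\varepsilon$,

$$
\int_{t_1}^{t_2}\|F\|_\infty\le C\varepsilon(1+t_2-t_1),\qquad0\le t_1\le t_2\le T.\tag{6.1}
$$

This is the only place where the integral in $\mathcal N$ is used.

Along a particle path the density is either identically zero or always positive. In the second case,

$$\nu\frac d{dt}\log\rho=-p-F.\tag{6.2}$$

Suppose $\rho(t_2)>\bar\rho$ on a path, and let $t_1$ be the last earlier time at which $\rho=\bar\rho$. For small $\varepsilon_0$,

$$
\nu\log\frac{\rho(t_2)}{\bar\rho}\le-\big(P(\bar\rho)-P(\rho_\infty)\big)(t_2-t_1)+C\varepsilon(1+t_2-t_1)\le C\varepsilon.
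$$

Hence $\rho\le\bar\rho e^{C\varepsilon}\le\frac32\bar\rho$. By continuity, this bound holds on $[0,T_*)$. Proposition 5.1 gives $T_*=\infty$, and uniqueness follows from local uniqueness.

The bound on $\sqrt\rho u_t$ follows from (2.1), (5.1), Lemma 2.1 and $\|u\cdot\nabla u\|_2\le\|u\|_6\|\nabla u\|_3$. If $\rho_\infty=0$, no constant in Sections 3 and 5 or in the argument above degenerates as $\gamma\downarrow1$. This proves part 1 and the uniformity statement.

**Decay.** The rate in part 2 is given by (2.8) and (5.1). The energy is nonincreasing. So $\|\rho-\rho_\infty\|_2$ is bounded if $\rho_\infty>0$, and $\|\rho\|_\gamma$ is bounded if $\rho_\infty=0$. Interpolating with $\|p\|_4\to0$ and the density bound gives the convergence of $\rho$. Also

$$\|\rho^{1/8}u\|_4^4\le\|\sqrt\rho u\|_2\|u\|_6^3\to0.$$

**Growth of $\nabla\rho$.** Let $\rho_\infty>0$, and put $\theta=(P(\rho_\infty)-P(3\rho_\infty/4))/(2\nu)$. Suppose $0<\rho\le3\rho_\infty/4$ on a path during $[t_1,t_2]$. For small $\varepsilon_0$, (6.1) and (6.2) give

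$$\rho(t_2)\ge\tfrac34e^{\theta(t_2-t_1)}\rho(t_1).$$

Since $(3/4)^2>1/2$, a path with $\rho(t)\le\rho_\infty/2$ has $\rho<3\rho_\infty/4$ throughout $[0,t]$. Its initial density is therefore at most $\rho_\infty e^{-\theta t}$. By conservation of mass,

$$
\int_{\{\rho(t)\le\rho_\infty/2\}}\rho(t)\le\rho_\infty e^{-\theta t}\,|\{\rho_0\le3\rho_\infty/4\}|\lesssim e^{-\theta t}.
$$

Vacuum persists, so $\rho(x_t,t)=\rho_\infty/4$ at some point $x_t$. By Morrey's inequality, $\rho_\infty/8\le\rho\le\rho_\infty/2$ on $\Omega\cap B_\ell(x_t)$, where

$$\ell=\min\big(1,\,c(r)\|\nabla\rho(t)\|_r^{-r/(r-3)}\big).$$

Thus $\ell^3\lesssim e^{-\theta t}$. This proves part 3 with any $0<c_r<\theta(1/3-1/r)$. ∎

**Proof of Corollary 1.3.** For $\ell,\vartheta>0$, the transformation

$$
(\rho,u,P)(x,t)\mapsto\big(\ell^2\vartheta^{-1}\rho,\ \vartheta\ell^{-1}u,\ \vartheta P\big)(\ell x,\vartheta t)
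$$

preserves (1.1) on $\mathbb R^3$, apart from changing $a$. It also preserves the quantity in the corollary. Leaving aside the trivial case $\rho_0\equiv0$, choose $\ell$ and $\vartheta$ so that the new values of $\|\rho_0\|_\infty$ and $a$ are both $1$. Now apply (1.3) and Theorem 1.1. ∎

## 7. Proof of Theorem 1.2

We use a localized form of the commutator identity of Lions and Desjardins (see [De]). For norm inflation in other critical spaces, see [CMZ].

Choose $\varphi\in C_c^\infty(B_1)$ with $\varphi(0)=1$, and a point $x_0$ far from the obstacle. Set

$$
\rho_0\equiv\rho_\infty,\qquad u_0=\nabla\phi,\qquad\phi(x)=\delta'\sum_{j=1}^Lj^{-1}\varphi\big(2^j(x-x_0)\big).
$$

These data are admissible, with $\mathcal P=0$ and $E_0\lesssim\delta'^2$. Since $K(\tau)$ is subadditive in $u_0$,

$$k(\tau)\lesssim\delta'\sum_{j=1}^Lj^{-1}\min\big((4^j\tau)^{1/4},(4^j\tau)^{-1/4}\big).$$

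Young's inequality for sequences gives $\|k\|_{L^r(d\tau/\tau)}\le C_r\delta'$ for every $r\in(1,\infty]$, uniformly in $L$ and $x_0$. Fix $\delta'\le1$ so small that the smallness assertion of the theorem holds and $\mathcal N_\infty\le\varepsilon_1(\hat\rho)$.

Suppose, for a contradiction, that $\rho\le\hat\rho$ at all existence times $t\le1$. Proposition 5.1 gives $T_*>1$. All constants below are independent of $L$ and $x_0$. By (2.3), (5.1) and Lemma 2.1,

$$
\int_0^1\|u\|_\infty^2\lesssim\int_0^1\|\nabla u\|_2\|\nabla u\|_6\lesssim1+\int_0^1k(t)^2\frac{dt}t\le C,\qquad\|u(1)\|_6\le C.\tag{7.1}
$$

The particle path $\xi(t)$ starting at $x_0$ therefore moves a bounded distance for $t\le1$. Choose $x_0$ so that $B_3(\xi(t))\subset\Omega$ for these times.

Let $\Gamma(x)=\chi(x)/(4\pi|x|)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Then $-\Delta\Gamma$ is the Dirac mass at $0$ plus a smooth compactly supported function $g$ that vanishes on $B_1$. Define

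$$\psi(t)=\int\rho u(x,t)\cdot\nabla\Gamma(x-\xi(t))\,dx.$$

Then $\psi(0)=\rho_\infty\phi(x_0)$. Since $\nabla\Gamma\in L^{6/5}$, we also have $|\psi(1)|\le C$.

By (2.1), the flow is bi-Lipschitz, and we may differentiate $\psi$ in Lagrangian coordinates. Using $\rho\dot u=\nabla F-\mu\operatorname{curl}\omega$, we find

$$
\psi'=F(\xi)+\int g(x-\xi)F\,dx+\int\rho u\cdot\nabla^2\Gamma(x-\xi)\big(u(x)-u(\xi)\big)\,dx.
$$

The first integral is $O(1+\|\nabla u\|_2)$. Split the second at $|x-\xi|=\ell$, and use $|u(x)-u(\xi)|\lesssim|x-\xi|^{1/2}\|\nabla u\|_6$ in the inner part. It is bounded by

$$C\|u\|_\infty\big(\ell^{1/2}\|\nabla u\|_6+\ell^{-1/2}\|u\|_6\big).$$

Optimizing in $\ell$ and using (2.3) gives the bound $C\|\nabla u\|_2\|\nabla u\|_6$. Hence, by (5.2) and (7.1),

$$\int_0^1F(\xi(t),t)\,dt\le-\rho_\infty\phi(x_0)+C.$$

Since $p$ is bounded, (6.2) now yields

$$
\nu\log\frac{\hat\rho}{\rho_\infty}\ge\nu\log\frac{\rho(\xi(1),1)}{\rho_\infty}\ge\rho_\infty\delta'\sum_{j=1}^L\frac1j-C.
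$$

This is false for large $L$. ∎
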